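# A short proof that rack enumeration is correct and terminates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoste and Shanahan gave a Todd–Coxeter process for a finitely presented rack. They proved that it halts exactly when the rack is finite, and that it then computes the rack. We give a short, self-contained proof for the same process, including its queue-based coincidence routine. Both assertions follow from one statement, valid also for infinite racks: an equation holds in the rack if and only if it eventually becomes visible in the table.

## 1. Introduction

**Known results.** Coset enumeration is due to Todd and Coxeter [TC]. Proofs of correctness and termination for groups can be found in [N] and [HEO, Ch. 5]. The need to fill empty cells in order to guarantee termination was shown by Ward [Wa]. Winker [Wi] adapted the method to $n$-quandles. Hoste and Shanahan extended it to all finitely presented racks and proved the theorem stated in Section 2 [HS, Theorems 4.2 and 4.3, Corollary 4.4]. Theirs is the only proof I know for this process.

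There are also general theorems on related procedures, by Coleman, Mitchell, Smith and Tsalakou for monoids [CMST, Theorem 4.1] and by Meyers, Spivak and Wisnesky for the chase [MSW].

**What is new.** The theorem is that of [HS], and the contribution here is a simpler proof. It uses only the definition of a rack presentation and relies on no cited result. There are three simplifications.

1. A single congruence on the free rack replaces the description of equality by substitution moves, and the case analyses based on that description.
2. A single local observation handles the coincidence routine: every erased entry leaves an equivalent entry behind. No entry has to be followed through the queue.
3. One proposition treats finite and infinite runs together. The rack structure is then pulled back along a bijection, so no rack axiom has to be checked. Termination becomes a short induction on row numbers.

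**Credit.** Passing to the limit of a run is classical in coset enumeration. The principle that paths persist under identifications is also standard; see [CMST]. The pairs in Lemma 2 come from a known construction, the hemi-semi-direct product rack [CW, Definition 2.10].

## 2. The process and the theorem

### Presentations

We use the definitions of [FR] and [HS]. Let $S=\{x_1,\dots,x_g\}$ with $g\ge1$, and let $F$ be the free group on $S$. A bar denotes inversion, and a *letter* is an element of $S\cup\bar S$.

The free rack consists of the symbols $x_a^v$ with $1\le a\le g$ and $v\in F$. The group $F$ acts on it by $(x_a^v)^w=x_a^{vw}$, and its operations are

$$
p\rhd x_b^w=p^{\bar w x_b w},\qquad p\rhd^{-1}x_b^w=p^{\bar w\bar x_b w}. \tag{1}
$$

Let $R$ be a finite set of relations $x_a^u=x_b$. The rack $\mathcal R=\langle S\mid R\rangle$ is the quotient of the free rack by the smallest congruence containing $R$. Each letter acts by a rack operation, so the action of $F$ descends to $\mathcal R$, and (1) holds there.

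Let $R_2$ be the set of reduced forms of the words $\bar u x_a u\bar x_b$, one for each relation. These words act trivially on $\mathcal R$, because

$$p^{\bar u x_a u}=p\rhd x_a^u=p\rhd x_b=p^{x_b}.$$

### The table

The table has rows $1,\dots,\omega$ and one column for each letter. The cell $(i,y)$ is either empty or contains a row number $i^y$. To *write* or *erase* $i^y=j$ always means doing so together with the inverse entry $j^{\bar y}=i$. For a word $w$, not necessarily reduced, $i^w$ is found by following entries letter by letter. It may be undefined.

Each row $i$ has a fixed label $\tau(i)\in\mathcal R$ and a pointer $\rho(i)\le i$. The row is *live* if $\rho(i)=i$, and *dead* otherwise. The set of live rows is $\Omega$. Following pointers from $i$ leads to a live row $\operatorname{Rep}(i)\le i$.

### The routines

**Define$(i,y)$.** Append a new live row $n$ with $\tau(n)=\tau(i)^y$, and write $i^y=n$.

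**Merge$(i,j)$.** If $\operatorname{Rep}(i)\ne\operatorname{Rep}(j)$, make the larger of these two rows point to the smaller, and append the larger, now dead, to the queue.

**Coincidence$(k,\ell)$.** Start with an empty queue and call Merge$(k,\ell)$. Take each queued row $d$ in turn, including those appended meanwhile. For each letter $y$ such that $e=d^y$ is defined, perform the following *transfer*. Erase $d^y=e$, and put $\delta=\operatorname{Rep}(d)$ and $\epsilon=\operatorname{Rep}(e)$. Then:

- (T1) if $\delta^y$ is defined, call Merge$(\epsilon,\delta^y)$;
- (T2) otherwise, if $\epsilon^{\bar y}$ is defined, call Merge$(\delta,\epsilon^{\bar y})$;
- (T3) otherwise, write $\delta^y=\epsilon$.

**Scan$(i,w,j)$**, for live rows $i,j$. Start with $(k,v,\ell)=(i,w,j)$.

1. While $v=yv'$ and $k^y$ is defined, replace $(k,v)$ by $(k^y,v')$. Then, while $v=v'y$ and $\ell^{\bar y}$ is defined, replace $(v,\ell)$ by $(v',\ell^{\bar y})$.
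2. If $v$ has at least two letters, the first being $y$, call Define$(k,y)$ and return to step 1.
3. If $v$ is a single letter, write $k^v=\ell$ (a *deduction*). If $v$ is empty and $k\ne\ell$, call Coincidence$(k,\ell)$.

Every call returns. Coincidence creates no rows and queues each row at most once, and each Define in a Scan allows $v$ to be shortened.

**The process.** Start with $g$ empty live rows labelled $\tau(a)=x_a$. For each relation $x_a^u=x_b$, call Scan$(\operatorname{Rep}(a),u,\operatorname{Rep}(b))$. Then, for $i=1,2,\dots$, halt if $i>\max\Omega$, and otherwise perform *pass $i$*:

- For each $w\in R_2$, call Scan$(i,w,i)$ if $i$ is still live.
- Then, if $i$ is still live, call Define$(i,y)$ for each empty cell $(i,y)$.

### Relation to the pseudocode

These are Algorithms 1–9 of [HS], with three conventions.

First, Enumerate$(S,R,M)$ in [HS] is this process cut off after pass $M$. It completes for some $M$ exactly when the process halts, and it then returns the same table.

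Second, we omit the pointer-shortening routine Update. It changes neither $\operatorname{Rep}$ nor $\Omega$, so it does not affect the run.

Third, our Scan also handles the empty word, on which the pseudocode in the arXiv version of [HS] does nothing. This matters only if $R$ contains a relation $x_a=x_b$ with $a\ne b$, and in that case the correction is needed. Without it, the one-element rack $\langle a,b\mid a^a=a,\ b^b=b,\ a=b\rangle$ yields two live rows.

### The theorem

**Theorem (Hoste–Shanahan).**

**(A)** *Suppose the process halts. Then all cells of live rows are filled, and every $j\in\Omega$ equals $k^w$ for some live $k\le g$ and some word $w$. The formulas*

$$i\rhd j=i^{\bar w x_k w},\qquad i\rhd^{-1}j=i^{\bar w\bar x_k w}$$

*do not depend on the choice of $k$ and $w$. They make $\Omega$ a rack, and $\tau:\Omega\to\mathcal R$ is a rack isomorphism.*

**(B)** *The process halts if and only if $\mathcal R$ is finite.*

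## 3. Proof

A *stage* is the initial state, or the state just after a Define, a deduction, or a whole call of Coincidence. An *equation* $i\xrightarrow{w}j$ consists of a word $w$ and two rows $i,j$ that exist at some time in the run. We call it

- *true* if $\tau(i)^w=\tau(j)$ in $\mathcal R$;
- *visible* at a stage if both rows exist and $\operatorname{Rep}(i)^w=\operatorname{Rep}(j)$ in the table at that stage.

**Lemma 1.**

- (a) *At every stage, entries come in inverse pairs and involve only live rows.*
- (b) *A visible equation stays visible.*
- (c) *Scan$(i,w,j)$ makes $i\xrightarrow{w}j$ visible.*
- (d) *Every visible equation is true.*

*Proof.* (a) Entries are written and erased only in pairs, and are written only into empty cells of live rows. (In Scan, $k$ and $\ell$ are live by induction on the stage, and the cells are empty because step 1 stopped at them.) So the pairing always holds. A row that dies is queued, is emptied before Coincidence returns, and is never written into again. Thus dead rows are empty at each stage, and by the pairing no entry points to one.

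(b) Write $i\sim j$ if currently $\operatorname{Rep}(i)=\operatorname{Rep}(j)$. This relation only grows. Only a transfer erases entries, and *after the transfer of $d^y=e$ there is an entry $(d')^y=e'$ with $d'\sim d$ and $e'\sim e$*. Indeed, in cases (T1), (T2), (T3), take respectively

$$(d',e')=(\delta,\delta^y),\qquad(\epsilon^{\bar y},\epsilon),\qquad(\delta,\epsilon).$$

By the pairing, the same holds for the erased inverse entry. Hence an entry $k^y=\ell$ survives up to $\sim$ at every later stage. By (a), the surviving entry is $\operatorname{Rep}(k)^y=\operatorname{Rep}(\ell)$. Apply this to each entry along a path.

(c) When step 3 is reached, we have $w=w'vw''$ with $i\xrightarrow{w'}k$ and $\ell\xrightarrow{w''}j$ visible. Step 3 makes $k\xrightarrow{v}\ell$ visible. Use (b) and concatenate.

(d) It suffices to show, by induction along the run, that only true entries are written and only rows with equal labels are merged.

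Define writes a true entry by its choice of label. Each Scan starts with a true equation, because the relations hold in $\mathcal R$ and $R_2$ acts trivially. Step 1 keeps $k\xrightarrow{v}\ell$ true, since it cancels true entries. This justifies the deduction, or the first Merge of the coincidence.

In a transfer we have $\tau(\delta)^y=\tau(d)^y=\tau(e)=\tau(\epsilon)$. This justifies (T3). Since existing entries are true, it also gives $\tau(\delta^y)=\tau(\epsilon)$ in (T1) and $\tau(\epsilon^{\bar y})=\tau(\delta)$ in (T2). ∎

**Lemma 2.** *Let $F$ act on the right on a set $X$, with $R_2$ acting trivially. Let $\xi_1,\dots,\xi_g\in X$ satisfy $\xi_a\cdot u=\xi_b$ for each relation $x_a^u=x_b$ in $R$. Then $x_a^v=x_b^w$ in $\mathcal R$ implies $\xi_a\cdot v=\xi_b\cdot w$.*

*Proof.* To an element $p=x_a^v$ of the free rack attach a pair: the point $\varphi_p=\xi_a\cdot v$, and the permutation $\pi_p$ of $X$ induced by $\bar v x_a v$. By (1), the pair attached to $p\rhd^{\pm1}q$ is

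$$\bigl(\varphi_p\cdot\pi_q^{\pm1},\ \ \pi_q^{\mp1}\pi_p\,\pi_q^{\pm1}\bigr).$$

This depends only on the pairs attached to $p$ and $q$, so having the same pair is a congruence. The hypotheses say that this congruence contains $R$. Hence elements that are equal in $\mathcal R$ have the same pair, and in particular the same point. ∎

**Proposition 3.** *Whether or not the process halts, every element of $\mathcal R$ is the label of some row, and every true equation becomes visible.*

*Proof.* Take all rows that ever exist, and identify two of them if they have the same $\operatorname{Rep}$ at some stage. Let $X$ be the set of classes $[i]$. By Lemma 1(b), finitely many identifications and eventually visible equations are all present at one stage.

The least row $m$ of a class never dies. The process therefore cannot halt before pass $m$, and it performs that pass in full. The pass fills every cell of row $m$ and makes $m\xrightarrow{w}m$ visible for every $w\in R_2$.

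For a letter $y$, put $[i]\cdot y=[j]$ if $i\xrightarrow{y}j$ becomes visible. There is at least one such class $[j]$, by the previous paragraph. There is at most one, because at any stage a cell holds at most one entry. By Lemma 1(a), $y$ and $\bar y$ act as inverse maps. So $F$ acts on $X$, and following a word letter by letter gives

$$
[i]\cdot w=[j]\iff i\xrightarrow{w}j\text{ becomes visible}. \tag{2}
$$

In particular $R_2$ acts trivially on $X$. The initial scans give $[a]\cdot u=[b]$ for each relation $x_a^u=x_b$. Thus Lemma 2 applies with $\xi_a=[a]$.

Every row $n>g$ is created as $k^y$ for some $k<n$. By induction on $n$, every class therefore has the form $[a]\cdot v$ with $a\le g$. By Lemma 1(d), $\tau$ induces an $F$-equivariant map $X\to\mathcal R$, and this map sends $[a]\cdot v$ to $x_a^v$. It is clearly onto, and Lemma 2 says that it is one-to-one. Hence $\tau(i)^w=\tau(j)$ implies $[i]\cdot w=[j]$, and (2) finishes the proof. ∎

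**Proof of (A).** By Lemma 1 and Proposition 3, the equations visible at the last stage are exactly the true ones. So for $i,j\in\Omega$ and every word $w$,

$$
i^w=j\iff\tau(i)^w=\tau(j). \tag{3}
$$

Taking $w$ empty shows that $\tau:\Omega\to\mathcal R$ is one-to-one. It is onto because every element is a label and $\tau(i)=\tau(\operatorname{Rep}(i))$. So (3) shows that $i^w$ is defined for every live $i$ and every $w$, and that $\tau(i^w)=\tau(i)^w$.

Given $j\in\Omega$, write $\tau(j)=x_a^w$. Then $j=k^w$ by (3), where $k=\operatorname{Rep}(a)\le g$. For any expression $j=k^w$ with $k\le g$ live, we have $\tau(j)=x_k^w$. Hence (1) gives

$$\tau(i^{\bar w x_k w})=\tau(i)\rhd\tau(j),\qquad \tau(i^{\bar w\bar x_k w})=\tau(i)\rhd^{-1}\tau(j).$$

The stated operations are therefore those of $\mathcal R$, pulled back along the bijection $\tau$. ∎

**Proof of (B).** If the process halts, then $\mathcal R$ is finite by (A).

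Conversely, let $\mathcal R$ be finite. By Proposition 3 there is a row $m\ge g$ with $\mathcal R=\{\tau(1),\dots,\tau(m)\}$. For each $i\le m$ and each letter $y$, choose a true equation $i\xrightarrow{y}j$ with $j\le m$. From some stage on, these finitely many equations are all visible. At each such stage,

$$i\text{ is live and }i\le m\quad\Longrightarrow\quad i^y\le m\ \text{ for every letter }y. \tag{4}$$

We claim that at each such stage $\operatorname{Rep}(n)\le m$ for every row $n$. This is clear for $n\le m$. A row $n>m$ was created as $k^y$ with $k<n$, so $\operatorname{Rep}(n)=\operatorname{Rep}(k)^y$ by Lemma 1(b). By induction $\operatorname{Rep}(k)\le m$, and (4) gives $\operatorname{Rep}(n)\le m$.

Thus $\max\Omega\le m$ from some stage on. The pass counter increases by one with each pass, so the process halts. ∎

## 4. Comparison with earlier proofs

The numbering below is that of the arXiv version of [HS].

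| Task | In [HS] | Here |
|---|---|---|
| Equality in $\mathcal R$ | Substitution moves (Proposition 2.5, details left to the reader), then a check for each move (Lemma 4.1) | One congruence (Lemma 2), applied in Proposition 3 |
| The routines | Five invariants checked routine by routine (Propositions 3.2, 3.3, 3.5), and an argument on positions in the final queue (Lemma 3.4) | Lemma 1, in which the order of the queue plays no role |
| Rack structure on $\Omega$ | Separate checks of well-definedness, both axioms and the homomorphism property (Theorem 4.2) | Pullback along a bijection |
| Termination | Stabilization of entries, a finite/infinite case distinction, and reuse of the correctness argument for an infinite table (Theorem 4.3) | Finitely many equations and an induction on row numbers |

The general theorems in [HEO], [CMST] and [MSW] concern other procedures. To deduce the rack theorem from one of them, one would still have to relate the rack presentation to an action, and to check that the routines above simulate that procedure. These are the tasks done by Lemmas 2 and 1. The general theorem and its proof would then replace only Proposition 3 and the final induction.
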